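\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\sA}{{\mathcal A}}
\newcommand{\sB}{{\mathcal B}}
\newcommand{\sD}{{\mathcal D}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sK}{{\mathcal K}}
\newcommand{\sO}{{\mathcal O}}
\newcommand{\sW}{{\mathcal W}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fP}{{\mathfrak P}}
\newcommand{\Lie}{\operatorname{Lie}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\Frob}{\operatorname{Frob}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\coker}{\operatorname{coker}}
\newcommand{\perf}{{\rm perf}}

\begin{document}

\title{Equivariant special $L$-values of $t$-modules over Witt vectors}
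\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We lift the equivariant class number formula for abelian $t$-modules from characteristic $p$ to characteristic zero. The coefficients may be any finite algebra over the Witt vectors, commutative or not, and the formula acquires a new factor, a regulator of differential forms. For Artin twists it holds exactly in the tamely ramified case and modulo every power of $p$ in general. We apply it to the Teichm\"uller lifts of Goss $L$-values.
\end{abstract}

\maketitle

\section{Introduction and statement of the main results}

\noindent Fix a finite field $k$ with $q$ elements, let $p$ be its characteristic, and put $W=W(k)$. Unadorned tensor products are over $W$. On the Witt vectors of a perfect $k$-algebra, $\tau$ denotes the automorphism induced by the $q$-th power map, and $[x]$ denotes a Teichm\"uller representative. Fix a finite extension $K/k(t)$. We write $\sO_K$ for the integral closure of $k[t]$ in $K$, $z\in\sO_K$ for the image of $t$, and $\kappa_\fp$ for the residue field of a maximal ideal $\fp$ of $\sO_K$.

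A \emph{coefficient ring} is a $W$-algebra $\Lambda$, possibly non-commutative, which is finitely generated as a $W$-module. The class number formulas of Fang \cite{F2} have coefficients in a finite field, or in $k[G]$ with $G$ abelian of order prime to $p$. Our aim is a formula for every $\Lambda$, in particular for rings of integers of $p$-adic fields and for $W[G]$ with $G$ any finite group. Put
$$u=t^{-1},\qquad \Lambda_m=\Lambda/p^m,\qquad B=\varprojlim_m\Lambda_m[t],\qquad B_\infty=\varprojlim_m\Lambda_m((u)).$$

\begin{defn}
(1) The class in $K_1$ of an automorphism $g$ of a finitely generated projective module $P$ is written $\det(g,P)$. Put
$$\sW(\Lambda)=\ker\big(K_1(\Lambda[[u]])\to K_1(\Lambda)\big),\qquad \sK(\Lambda)=\coker\big(K_1(B)\to K_1(B_\infty)\big).$$
For commutative $\Lambda$ these groups are $1+u\Lambda[[u]]$ and $B_\infty^\times/B^\times$. In general $\sW(\Lambda)$ is profinite and injects into $\sK(\Lambda)$, by Lemma \ref{basic}.

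(2) A \emph{lattice} in a $B_\infty$-module $Y$ is a finitely generated projective $B$-submodule $U$ with $B_\infty\otimes_BU=Y$. Given two lattices, Lemma \ref{basic} provides an automorphism $g$ of $Y$ with $gU_1=U_2$. Put $[U_1:U_2]=\det(g,Y)\in\sK(\Lambda)$. This does not depend on $g$.

(3) Suppose $\Lambda$ is a field or a discrete valuation ring. For a $B$-module $H$ which is finitely generated over $\Lambda$, let $|H|\in\Lambda[t]$ be the characteristic polynomial of $t$ on $H\otimes_\Lambda\Frac(\Lambda)$.
\end{defn}

A \emph{lifting} of $\sO_K$ is a flat $p$-adically complete $W$-algebra $R$ with $R/p=\sO_K$, together with a $W$-algebra endomorphism $\sigma$ lifting the $q$-th power map. Liftings exist because $\sO_K$ is smooth over $k$. The completion of $\varinjlim_\sigma R$ is a strict $p$-ring with residue ring the perfection $\sO_K^\perf$. Hence $R\subset W(\sO_K^\perf)$, with $\sigma=\tau|_R$, and
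\begin{equation}\label{perfection}
W(\sO_K^\perf)/p^m=\bigcup_{j\geq0}\tau^{-j}(R/p^m).
\end{equation}
The kernel $I_\fp$ of the resulting surjection $R\to W(\kappa_\fp)$ is an invertible $\sigma$-stable ideal lifting $\fp$. Let $\Omega$ be the invertible $R$-module of continuous differentials of $R/W$. Then $\sigma$ acts on $\Omega$ by $\sigma(a\,db)=\sigma(a)\,d\sigma(b)$, and $\sigma\Omega\subset p\Omega$.

\begin{defn}\label{tmod}
A \emph{$t$-module with coefficients in $\Lambda$} is a finitely generated projective $\Lambda\otimes R$-module $M$ with $\Lambda$-linear endomorphisms $\phi_0,\ldots,\phi_r$, such that $\phi_s$ is $\sigma^s$-semilinear and $\phi_0-z^a$ is nilpotent on $M/p$ for some integer $a\geq1$. We regard $M$ as a $B$-module on which $t$ acts by $\phi=\sum_s\phi_s$. We write $\Lie(M)$ for $M$ with $t$ acting by $\phi_0$. Put $M_\fp=M/I_\fp M$ and
$$L(M)=\prod_\fp\frac{\det(1-u\phi_0,\,M_\fp[[u]])}{\det(1-u\phi,\,M_\fp[[u]])}\in\sW(\Lambda).$$
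The operators $\phi_s\otimes\sigma^s$ make $M_\Omega=M\otimes_R\Omega$ a second $t$-module.
\end{defn}

The $\phi_s$ extend to $M_\infty=B_\infty\otimes_B\Lie(M)$. In section 3 we construct a $B$-linear exponential map $\exp:\Lie(M_\infty)\to M_\infty$.

\begin{defn}\label{vol}
The module of units $U(M)$ and the class module $H(M)$ are the kernel and the cokernel of $\exp:\Lie(M_\infty)\to M_\infty/M$. A \emph{presentation} is a $B$-linear map $y:X\to M_\infty/M$, with $X$ finitely generated projective, such that
$$\exp+y:\Lie(M_\infty)\oplus X\to M_\infty/M$$
is surjective. Let $U(y)$ be the kernel of this map. The \emph{volume} of $M$ is
$$\Vol(M)=[\Lie(M)\oplus X:U(y)].$$
\end{defn}

\begin{thm}\label{main}
Let $M$ be a $t$-module with coefficients in any coefficient ring $\Lambda$.

(1) The product $L(M)$ converges, and $H(M)$ is finitely generated over $\Lambda$. Each $U(y)$ is a lattice in $M_\infty\oplus(B_\infty\otimes_BX)$, and $\Vol(M)$ is an element of $\sW(\Lambda)$ independent of $y$. We have
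\begin{equation}\label{cnf}
L(M)=\frac{\Vol(M)}{\Vol(M_\Omega)}.
\end{equation}
Moreover $H(M_\Omega)=0$ and $\Vol(M_\Omega)\equiv1\pmod p$.

(2) Suppose $\Lambda$ is a field or a discrete valuation ring. Then $U(M)$ and $U(M_\Omega)$ are lattices, and
\begin{equation}\label{cnf2}
L(M)=\frac{[\Lie(M):U(M)]\cdot|H(M)|}{[\Lie(M_\Omega):U(M_\Omega)]}.
\end{equation}
\end{thm}

The denominator is invisible in characteristic $p$, but it cannot be omitted. For the Carlitz module, (\ref{cnf2}) becomes the following identity in $W[[u]]$ (Proposition \ref{carlitz}):
\begin{equation}\label{example}
\sum_{a\in k[t]\text{ monic}}\frac1{\tilde a}=\frac{\sum_{i\geq0}1/\ell_i}{\sum_{i\geq0}q^it^{q^i-1}/\ell_i}.
\end{equation}
Here $\ell_i=\prod_{j=1}^i(t-t^{q^j})$, and $\tilde a=\prod(t-[\alpha])$ when $a=\prod(t-\alpha)$. Modulo $p$ this is Carlitz's formula $\zeta(1)=\log_C(1)$.

We turn to Artin twists. Let $L/K$ be finite Galois with group $G$. Let $\rho$ be a $\Lambda$-linear action of $G$ on a finitely generated projective $\Lambda$-module $V$. Above each $\fp$ pick a prime $\fP$ of the integral closure $\sO_L$ of $\sO_K$ in $L$, with decomposition group $G_\fP$ and inertia group $G_\fP^0$. Put $V_\fp=V^{G^0_\fP}$ if this is a direct summand of the $\Lambda$-module $V$, and $V_\fp=0$ otherwise. The first case always occurs if $\Lambda$ is a field or a discrete valuation ring, or if $\fp$ is at most tamely ramified. By Galois descent,
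$$F_\fp=(V_\fp\otimes W(\kappa_\fP))^{G_\fP}$$
is finitely generated projective over $\Lambda\otimes W(\kappa_\fp)$, and $\tau$ acts bijectively on it.

\begin{defn}
A \emph{Witt $t$-module} $E$ is given by $E(t)=\sum_{s=0}^rA_s\tau^s$, where the $A_s$ are $n\times n$ matrices over $W(\sO_K^\perf)$ and $A_0-z$ is nilpotent modulo $p$. Put
$$L(E,\rho)=\prod_\fp\frac{\det(1-uA_0,\,F_\fp^n[[u]])}{\det(1-uE(t),\,F_\fp^n[[u]])}\in\sW(\Lambda).$$
We write $E^{(j)}(t)=\sum_s\tau^j(A_s)\tau^s$.
\end{defn}

No lifting enters this definition. Every abelian $t$-module over $\sO_K$ in the sense of \cite{F2} is the reduction of a Witt $t$-module, whose matrices can be taken over any given $R$.

Let $K_m$ be the localization of $R/p^m$ at $(p)$, and let $L_m$ be the finite \'etale $K_m$-algebra lifting $L$. It carries commuting actions of $G$ and $\sigma$.

\begin{defn}\label{model}
A \emph{model of $\rho$ of level $m$} is a $\sigma$-stable finitely generated projective $\Lambda_m\otimes R$-submodule $D\subset(V\otimes L_m)^G$ which spans $(V\otimes L_m)^G$ over $K_m$ and satisfies the following condition for every $\fp$.
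\begin{itemize}
\item[$(*)$] $D/I_\fp D$ has a finite $\sigma$-stable filtration whose graded pieces are projective $\Lambda_m\otimes W(\kappa_\fp)$-modules. One piece is $(F_\fp/p^m,\tau)$, and $\sigma$ kills the others.
\end{itemize}
A model of level $\infty$ is the inverse limit of models $D_m$ of level $m$ with $D_{m+1}/p^m=D_m$. If the $A_s$ have entries in $R$ modulo $p^m$ (in $R$, for $m=\infty$), then $E(D)$ denotes the $t$-module $D^n$ with $\phi_s=A_s\sigma^s$. We define $E^{(j)}(D)$ in the same way.
\end{defn}

\begin{thm}\label{artin}
Let $E$ be a Witt $t$-module, and let $\Lambda$, $L/K$ and $\rho$ be arbitrary.

(1) For every lifting and every finite $m$, $\rho$ has a model of level $m$. For each such model $D$ and all large $j$, the $t$-module $M=E^{(j)}(D)$ is defined and
$$L(E,\rho)\equiv\frac{\Vol(M)}{\Vol(M_\Omega)}\pmod{p^m}.$$
In particular $L(E,\rho)$ converges, and these congruences determine it.

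(2) Suppose $L/K$ is at most tamely ramified at the primes of $\sO_K$; nothing is assumed at infinity. Then for a suitable lifting $(R,\sigma)$, $\rho$ has a model $D$ of level $\infty$. If the $A_s$ have entries in $R$, then $L(E,\rho)=L(E(D))$, so Theorem \ref{main} gives $L(E,\rho)$ exactly.
\end{thm}

Part (2) is false without tameness. By Proposition \ref{wild}, there are wildly ramified characters which have no model of level $\infty$ for any lifting.

\begin{rem}
If $p\Lambda=0$, the denominator in (\ref{cnf}) is $1$. We then recover the class number formulas of \cite[Theorems 1.11 and 1.13]{F2} (see Remark \ref{recover}), which extend those of \cite{T}, \cite{F1} and \cite{AT}. For $\Lambda=k[G]$ and $M$ built on a taming module, (\ref{cnf}) is the equivariant formula which is proved for abelian $G$ in \cite{FGHP} and \cite{GP} (see also \cite{Be}), and for Drinfeld modules and all $G$ in \cite{FMM}. Artin twists of Drinfeld modules are also studied in \cite{Y}. In another direction, \cite{ANT} and \cite{CGL} replace $k[t]$ by the ring of a general curve, which we do not do here. All these formulas have values in characteristic $p$. A lift of the Goss zeta function to Witt vectors is defined in \cite{CKZ}, but we know of no earlier class number formula in characteristic zero, or even modulo $p^2$.

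Section 2 follows the method of Anderson \cite{A} as recast by Taelman \cite{T}, and takes from \cite{FMM} the idea of forming Euler products in $K_1$. Differentials enter as they do in the Dwork--Monsky trace formula (see \cite{Wa}). Definition \ref{vol} is an elementary form of the volumes and Euler characteristics of \cite{FGHP} and \cite{FMM}.
\end{rem}

Section 2 proves a trace formula modulo $p^m$. Section 3 identifies its two determinants with volumes. Section 4 constructs models, and section 5 deduces the two theorems. Section 6 proves (\ref{example}) and treats the Teichm\"uller lifts of Goss $L$-values, which do not depend on a lift of $E$.

\section{Anderson's trace formula modulo $p^m$}

We quote two results on $K_1$. Let $S$ be a ring with Jacobson radical $J$. If the $S/J^n$ are finite $p$-groups and $S=\varprojlim S/J^n$, then $K_1(S)=\varprojlim K_1(S/J^n)$ by \cite[Proposition 1.5.1]{FK}. For every ring $S$, the untwisted case of the Main Theorem of \cite{PR} says that the natural maps give
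\begin{equation}\label{PR}
K_1(S((u)))=K_1(S[t])\oplus K_0(S)\oplus\ker\big(K_1(S[[u]])\to K_1(S)\big).
\end{equation}
We also use the following form of Nakayama's lemma: a map between projective modules, of any size, is bijective if it is bijective modulo a nilpotent ideal.

\begin{lem}\label{basic}
(1) $K_1(\Lambda[[u]])=\varprojlim_{m,N}K_1(\Lambda_m[u]/u^N)$, and $\sW(\Lambda)\to\sK(\Lambda)$ is injective.

(2) Any two lattices in a $B_\infty$-module are isomorphic.

(3) For each $t$-module $M$ there is a finitely generated projective $\Lambda$-module $P\subset M$ with $\Lie(M)=B\otimes_\Lambda P$.
\end{lem}
\begin{proof}
(1) The first claim is the result of \cite{FK}. It reduces the second claim to the rings $\Lambda_m$, to which (\ref{PR}) applies.

(2) Let $J$ be the radical of $\Lambda$. Then $\Lambda/J$ is a product of matrix rings over finite fields. So a finitely generated $(\Lambda/J)[t]$-module without $k[t]$-torsion has the form $\bar P[t]$, and $\bar P$ is determined by $\bar P((u))$. Thus the two lattices are isomorphic modulo $J$. They are projective and $B$ is $J$-adically complete, so they are isomorphic.

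(3) On $M/JM$ we have $\phi_0^e=z^{ae}$ for a large power $e$ of $p$. Hence $\Lie(M/JM)$ is finitely generated and torsion free over $k[t]$, so it equals some $\bar P[t]$. Lift $\bar P$ to a projective $\Lambda$-module $P$ with a map $P\to M$. Modulo $p^m$, the map $B\otimes_\Lambda P\to\Lie(M)$ is a map of projective $\Lambda_m$-modules, and it is bijective modulo $J$. So it is bijective modulo every $p^m$, and hence bijective.
\end{proof}

Fix such a $P$, and put $P_i=u^iP[[u]]\subset M_\infty$. Then $M_\infty=M\oplus P_1$.

For the rest of this section assume $p^m\Lambda=0$, and let $W$, $R$, $\Omega$ and $I_\fp$ stand for their reductions modulo $p^m$. In $R$ and its localizations,
\begin{equation}\label{power}
b\equiv b'\pmod p\quad\Longrightarrow\quad b^{p^m}=b'^{\,p^m}.
\end{equation}
In particular $\sigma(b)=b^q$ whenever $b$ is a $p^m$-th power.

Let $\theta\in R$ lift $z^a$. Then $\phi_0-\theta$ is nilpotent and commutes with $\theta$. For a large power $e$ of $p$, the element $\vartheta=\theta^e$ therefore satisfies $\phi_0^e=\vartheta$ on $M$ and $\sigma(\vartheta)=\vartheta^q$. Thus $M_\infty=W((\vartheta^{-1}))\otimes_{W[\vartheta]}M$. The rule
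$$\phi_s(g(\vartheta)x)=g(\vartheta^{q^s})\phi_s(x)\qquad(g\in W((\vartheta^{-1})),\ x\in M)$$
gives the unique continuous semilinear extension of $\phi_s$ to $M_\infty$. The module $P_0$ is finitely generated over $W[[\vartheta^{-1}]]$, and $P_{ej}=\vartheta^{-j}P_0$. So there is $c\geq0$ with
\begin{equation}\label{estimate}
\phi_s(P_i)\subset P_{2i-c}\qquad(s\geq1,\ i\geq0).
\end{equation}

\begin{defn}
A \emph{filtered module} is a $\Lambda$-module $T$ with submodules $T_1\supset T_2\supset\cdots$ such that each $T/T_i$ is finitely generated projective. An endomorphism $\psi$ of $T$ is \emph{bounded} if, for some $b$, $\psi T_i\subset T_{i-b}$ for all large $i$. It is \emph{contracting} if, for every $b$, $\psi T_i\subset T_{i+b}$ for all large $i$. Fix $N\geq1$. For $\Psi=1+\sum_{0<j<N}u^j\psi_j$ with all $\psi_j$ contracting, put
$$\det(\Psi,T)=\det\big(\Psi,\,(T/T_i)[u]/u^N\big)\in K_1(\Lambda[u]/u^N)\qquad(i\gg0).$$
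\end{defn}

This is independent of $i$, because the $\psi_j$ vanish on the projective module $T_i/T_{i+1}$ for large $i$. It is multiplicative in $\Psi$. If $g$ is bounded and $\psi$ is contracting, then $g\psi$ and $\psi g$ are contracting, and
\begin{equation}\label{cyclic}
\det(1+u^jg\psi,T)=\det(1+u^j\psi g,T).
\end{equation}
Indeed, for suitable $b$ and large $i$ we have maps $g:T/T_i\to T/T_{i-b}$ and $\psi:T/T_{i-b}\to T/T_i$. Both sides of (\ref{cyclic}) are the class of the block matrix $\left(\begin{smallmatrix}1&-g\\u^j\psi&1\end{smallmatrix}\right)$.

We apply this to
$$\Phi=(1-u\phi_0)^{-1}(1-u\phi)=1-\sum_{j\geq1}u^j\phi_0^{j-1}(\phi_1+\cdots+\phi_r),$$
where $u$ is the scalar of $\Lambda[u]/u^N$. By (\ref{estimate}), $\det(\Phi,M_\infty/M)$ is defined for the filtration by the $P_i$.

\begin{lem}\label{trick}
Let $R'$ be a quotient or a localization of $R$ to which $\sigma$ passes, and all of whose residue fields have more than $q^{rN}$ elements. Let $T$ be a filtered module on which $R'$ acts by bounded operators. Let $\phi_s$ $(0\leq s\leq r)$ be $\sigma^s$-semilinear endomorphisms of $T$, with $\phi_0$ bounded and the others contracting. Then $\det(\Phi,T)=1$.
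\end{lem}
\begin{proof}
This is Anderson's commutator argument. Let $\sD_s$ be the group of contracting $\sigma^s$-semilinear endomorphisms of $T$. The operators $1+\sum_{0<j<N}u^j\psi_j$ with $\psi_j\in\sD_1+\cdots+\sD_{rj}$ form a group $\Gamma$, which contains $\Phi$.

Let $1\leq s\leq rN$. No maximal ideal of $R'$ contains all the elements $g-\sigma^s(g)$. So we may write $1=\sum_lb_l(g_l-\sigma^sg_l)$, and then
$$\psi=\sum_l\big(g_l(b_l\psi)-(b_l\psi)g_l\big)\qquad(\psi\in\sD_s).$$
Hence an element of $\Gamma$ which is $1$ modulo $u^j$ is congruent modulo $u^{j+1}$ to a product of elements $(1+u^jg\psi)(1+u^j\psi g)^{-1}$ with $g\in R'$, $\psi\in\sD_s$ and $1\leq s\leq rj$. These elements lie in $\Gamma$, and by induction on $j$ they generate it. They have determinant $1$ by (\ref{cyclic}).
\end{proof}

\begin{thm}\label{trace}
In $K_1(\Lambda[u]/u^N)$ we have $\det(\Phi,M_\fp)=1$ whenever $[\kappa_\fp:k]>rN$, and
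$$\prod_\fp\det(\Phi,M_\fp)^{-1}=\frac{\det(\Phi,\,M_\infty/M)}{\det(\Phi,\,(M_\Omega)_\infty/M_\Omega)}.$$
\end{thm}
\begin{proof}
The first claim is Lemma \ref{trick} for $R'=R/I_\fp$ and $T=M_\fp$, with all $T_i=0$.

Choose a monic polynomial $g$ over $W$ such that $g(\vartheta)$ lies in every prime of degree at most $rN$, and put $f=g(\vartheta)^{p^m}$. Then $\sigma(f)=f^q$, and $f$ is invertible on $M_\infty$. Applying (\ref{power}) locally gives $fR=\prod_{\fp|f}I_\fp^{n_\fp}$ for some integers $n_\fp\geq1$.

Let $\widehat M=\varprojlim M/f^iM$ and
$$T=\big(M_\infty\oplus\widehat M[1/f]\big)/M[1/f].$$
Let $T_i$ be the image of $P_i\oplus f^i\widehat M$. Then $T/T_i=M_\infty/(f^iM+P_i)$, so there is an exact sequence
$$0\to\bigoplus_{\fp|f}M/I_\fp^{in_\fp}M\to T/T_i\to M_\infty/(M+P_i)\to0.$$
The outer terms are finitely generated projective over $\Lambda$, so $T$ is a filtered module. The ring $R[1/f]$ and $\phi_0$ act on $T$ by bounded operators. The $\phi_s$ with $s\geq1$ are contracting, by (\ref{estimate}) and because $\sigma(f)=f^q$. Lemma \ref{trick} gives $\det(\Phi,T)=1$. For large $i$ this means that
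\begin{equation}\label{local}
\det(\Phi,M_\infty/M)=\prod_{\fp|f}\det\big(\Phi,\,M/I_\fp^{in_\fp}M\big)^{-1}.
\end{equation}
The same holds for $M_\Omega$.

Fix $\fp|f$, and put $I=I_\fp$ and $l=in_\fp$. Since $R/I$ is \'etale over $W$, the map $d:I/I^2\to\Omega/I\Omega$ is an isomorphism. It commutes with $\sigma$. Put
$$\delta_j=\det\big(\Phi,\,M_\fp\otimes_R(I/I^2)^{\otimes j}\big),$$
where the tensor power is over $R$ and $\phi_s$ acts as $\phi_s\otimes\sigma^s$. The $I$-adic filtrations give
$$\det(\Phi,M/I^lM)=\delta_0\cdots\delta_{l-1},\qquad\det(\Phi,M_\Omega/I^lM_\Omega)=\delta_1\cdots\delta_l.$$
As $\sigma\Omega\subset p\Omega$, the operator $\sigma$ kills $(I/I^2)^{\otimes l}$ once $l\geq m$, and then $\delta_l=1$. So the quotient of these two determinants is $\delta_0=\det(\Phi,M_\fp)$. Dividing (\ref{local}) for $M$ by (\ref{local}) for $M_\Omega$ proves the theorem.
\end{proof}

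\section{Exponential maps and volumes of $t$-modules}

\begin{lem}\label{exp}
Suppose $\Lambda$ is finite, and let $c$ be as in (\ref{estimate}). Then
$$\exp=\lim_{j\to\infty}\phi^j\phi_0^{-j}$$
exists on $M_\infty$. It satisfies $\exp\circ\phi_0=\phi\circ\exp$, and $(\exp-1)P_i\subset P_{2i-c}$ for $i\geq c$. No other additive map has these two properties, even with a larger $c$.
\end{lem}
\begin{proof}
By (\ref{estimate}), $\phi^jP_{i+j}\subset P_i$ for $i\geq c$. Hence the operator
$$\phi^{j+1}\phi_0^{-j-1}-\phi^j\phi_0^{-j}=\phi^j(\phi-\phi_0)\phi_0^{-j-1}$$
maps $P_i$ into $P_{2i+j+2-c}$, provided that $i+j\geq0$ and $2i+j\geq2c$. For fixed $i$ this holds for large $j$, which gives convergence. For $i\geq c$ it holds for all $j\geq0$, which gives the estimate. The functional equation follows by passing to the limit. If $\exp'$ has the same properties, then $\exp'-\phi^j\phi_0^{-j}=\phi^j(\exp'-1)\phi_0^{-j}$ tends to $0$ in the same way.
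\end{proof}

By uniqueness, $\exp$ is Anderson's exponential when $M$ comes from an abelian $t$-module. For general $\Lambda$ we have $M_\infty=\varprojlim(M/p^m)_\infty$, and we define $\phi_s$ and $\exp$ on $M_\infty$ as inverse limits.

\begin{prop}\label{lattice}
Let $\Lambda$ be any coefficient ring. Then $H(M)$ is finitely generated over $\Lambda$. Presentations exist, each $U(y)$ is a lattice, and $\Vol(M)$ is independent of $y$. It lies in $\sW(\Lambda)$, and its image in $\sW(\Lambda_m)$ is $\Vol(M/p^m)$.
\end{prop}
\begin{proof}
We first construct one presentation. Identify the $\Lambda$-module $T=M_\infty/M$ with $P_1$. Take $i>c$, where $c$ satisfies (\ref{estimate}) for $M/p$. Write
$$T=P_i\oplus Q,\qquad Q=uP\oplus\cdots\oplus u^{i-1}P.$$
Let $X=B\otimes_\Lambda Q$, and let $y:X\to T$ be the $B$-linear extension of the inclusion of $Q$. Put $Y=\Lie(M_\infty)\oplus X$ and $\epsilon=\exp+y:Y\to T$. Let $\iota:T\to Y$ be the direct sum of the inclusions $P_i\subset M_\infty$ and $Q\subset X$.

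The endomorphism $\alpha=\epsilon\iota$ of $T$ is $\exp$ on $P_i$ and the identity on $Q$. It is bijective modulo $p$ by Lemma \ref{exp}. Each $T/p^m$ is projective over $\Lambda_m$, so $\alpha$ is bijective. Therefore $y$ is a presentation, $H(M)$ is a quotient of $Q$, and $Y=\iota(T)\oplus U(y)$.

Put $Q'=u^iP\oplus Q\subset T$, and regard it as a submodule of $Y$ through $\iota$. Then $Y_\infty=M_\infty\oplus(B_\infty\otimes_BX)$ equals $B_\infty\otimes_\Lambda Q'$. We have
$$Y=\iota(T)\oplus tBQ',\qquad Y_\infty=Q'[[u]]\oplus tBQ',\qquad\iota(T)\subset Q'[[u]].$$
So $Y/\iota(T)=Y_\infty/Q'[[u]]$, and $U(y)$ is a complement of $Q'[[u]]$ in $Y_\infty$.

Define a $B_\infty$-linear endomorphism $\gamma$ of $Y_\infty$ by
\begin{equation}\label{gamma}
\gamma(x)=\iota\,\alpha^{-1}\phi\,\alpha(x)\qquad(x\in Q').
\end{equation}
For $x\in Q'$ we have $\epsilon(tx)=\phi\alpha(x)=\epsilon(\gamma x)$. Hence $(t-\gamma)BQ'\subset U(y)$. On the other hand $\gamma$ preserves $Q'[[u]]$, so $1-u\gamma$ is an automorphism of both $Q'[[u]]$ and $Y_\infty$. Thus $(t-\gamma)BQ'=(1-u\gamma)tBQ'$ is also a complement of $Q'[[u]]$. It follows that
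\begin{equation}\label{units}
U(y)=(t-\gamma)BQ',
\end{equation}
and this is a lattice. The automorphism $u^i\oplus1$ carries $\Lie(M)\oplus X$ onto $BQ'$. Since $Q'\simeq P^i$, its class is inverse to that of multiplication by $t$ on $Y_\infty$. Therefore
\begin{equation}\label{volgamma}
[\Lie(M)\oplus X:U(y)]=\det(1-u\gamma,\,Q'[[u]])\in\sW(\Lambda).
\end{equation}
This construction commutes with reduction modulo $p^m$.

Now let $y:X\to T$ and $y':X'\to T$ be any two presentations. Lift $y'$ to a $B$-linear map $g:X'\to\Lie(M_\infty)\oplus X$. Then $U(y+y')$ is the image of $U(y)\oplus X'$ under the triangular automorphism $(w,x')\mapsto(w-gx',x')$, whose class in $K_1(B_\infty)$ is trivial. So $U(y)$ is a lattice if and only if $U(y+y')$ is, and they give the same volume. By symmetry the same holds for $U(y')$.
\end{proof}

\begin{prop}\label{voldet}
If $\Lambda$ is finite, then $\Vol(M)\equiv\det(\Phi,M_\infty/M)\pmod{u^N}$.
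\end{prop}
\begin{proof}
Keep the notation of the last proof, with $c$ satisfying (\ref{estimate}) for $M$ itself. Take $i>c+N$ so large that $\det(\Phi,T)$ is computed on $T/P_{i+1}=Q'$. Let $\bar\Phi$ be the automorphism of $Q'[u]/u^N$ induced by $\Phi$.

By Lemma \ref{exp}, $\alpha-1$ maps $T$ into $P_{i+N+1}$, and so does $\alpha^{-1}-1=(1-\alpha)\alpha^{-1}$. Also $\phi P_{i+N+1}\subset P_{i+N}$ and $\iota(P_{i+N})\subset u^NQ'[[u]]$. So (\ref{gamma}) gives
\begin{equation}\label{gammaphi}
\gamma(x)\equiv\iota\phi(x)\pmod{u^N}\qquad(x\in Q').
\end{equation}
Extend $\iota$ to a $\Lambda[u]$-linear map $T[u]/u^N\to Q'[[u]]/u^N$, and put $\beta=\iota\circ(1-u\phi_0)$. For $v\in P_{i+1}$ we have $\iota(\phi_0v)=t\iota(v)$, so $\beta(v)=0$. On $Q'$ we have $\beta=1-u\nu$, where $\nu$ is the shift which sends $u^jP$ to $u^{j-1}P$ for $j>1$ and kills $uP$. Since $\beta\Phi=\iota\circ(1-u\phi)$, congruence (\ref{gammaphi}) yields
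$$(1-u\nu)\bar\Phi=1-u\gamma\qquad\text{on }Q'[u]/u^N.$$
The shift $\nu$ is strictly triangular, so $1-u\nu$ has trivial class. Now apply (\ref{volgamma}).
\end{proof}

\section{Integral models of Galois representations}

Choose $f\in R$, nonzero modulo $p$, such that the set $\Sigma$ of primes of $\sO_K$ dividing $f$ contains all those ramified in $L$. For $\fp\in\Sigma$, the completion of $R$ at $\fp$ is $R_\fp=W(\kappa_\fp)[[x]]$, where $x$ generates $I_\fp R_\fp$. Let $L_{m,\fP}$ be the finite \'etale extension of $(R_\fp/p^m)[1/x]$ lifting the completion $L_\fP$. Then
$$(V\otimes L_m)^G\otimes_RR_\fp=(V\otimes L_{m,\fP})^{G_\fP}.$$
A \emph{local model} is a $\sigma$-stable finitely generated projective $\Lambda_m\otimes R_\fp$-submodule $D_\fp$ of this module, such that $D_\fp[1/x]$ is the whole module and $D_\fp/xD_\fp$ satisfies $(*)$.

\begin{lem}\label{glue}
Local models at the primes of $\Sigma$ determine a model of level $m$. The construction commutes with reduction from level $m+1$ to level $m$.
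\end{lem}
\begin{proof}
Let $R'$ be the finite \'etale $G$-cover of $(R/p^m)[1/f]$ lifting $\sO_L[1/f]$, and put $D'=(V\otimes R')^G$. By Galois descent, $D'$ is finitely generated projective over $\Lambda_m\otimes R[1/f]$, and its formation commutes with base change. For $\fp\notin\Sigma$ we have $R'/I_\fp R'=\prod_{\fP|\fp}W(\kappa_\fP)/p^m$, and so $D'/I_\fp D'=F_\fp/p^m$.

Let $D\subset D'$ consist of the elements which lie in $D_\fp$ for all $\fp\in\Sigma$. It is $\sigma$-stable. By formal gluing \cite{BL}, $D[1/f]=D'$ and $D\otimes_RR_\fp=D_\fp$. Finite generation, projectivity and compatibility with reduction can all be checked after base change to $R[1/f]\times\prod_\Sigma R_\fp$, which is faithfully flat modulo $p^m$.
\end{proof}

\begin{lem}\label{finitelevel}
For every lifting and every finite $m$, $\rho$ has a model of level $m$.
\end{lem}
\begin{proof}
Fix $\fp\in\Sigma$ and put $\Lambda'=\Lambda_m\otimes W(\kappa_\fp)$. The functor $(-\otimes L_{m,\fP})^{G_\fP}$ is exact on $\Lambda_m[G_\fP]$-modules, and it sends those which are projective over $\Lambda_m$ to projective $\Lambda'((x))$-modules. It sends $V_\fp/p^m$ to $D'[1/x]$, where
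$$D'=(F_\fp/p^m)\otimes_{W(\kappa_\fp)}R_\fp$$
is $\sigma$-stable. As $V/V_\fp$ is projective, $D'[1/x]$ has a projective complement in $(V\otimes L_{m,\fP})^{G_\fP}$. Reduction modulo the radical of $\Lambda'$ shows that this complement has the form $P'((x))$, with $P'$ finitely generated projective over $\Lambda'$. Put $D''=P'[[x]]$.

There is $b$ with $\sigma D''\subset x^{-b}(D'\oplus D'')$. Let $j$ be a large multiple of $p^m$. Then $\sigma(x^j)=x^{qj}$ modulo $p^m$, and so
$$\sigma(x^jD'')\subset x^{qj-b}(D'\oplus D'')\subset x(D'\oplus x^jD'').$$
Thus $D'\oplus x^jD''$ is a local model, and Lemma \ref{glue} applies.
\end{proof}

\begin{lem}\label{tame}
If $L/K$ is at most tamely ramified at the primes of $\sO_K$, then $\rho$ has a model of level $\infty$ for a suitable lifting.
\end{lem}
\begin{proof}
Fix $R$, and choose $x\in R$ whose reduction $\bar x$ is a uniformizer at every $\fp\in\Sigma$. We construct $\sigma$ with $\sigma(x)\in x^qR_\fp$ for all $\fp\in\Sigma$. Suppose this is done modulo $p^m$. By smoothness $\sigma$ lifts to some $\sigma'$ modulo $p^{m+1}$. Choose a derivation $\partial$ of $\sO_K$ such that $\partial\bar x$ is a unit at the primes of $\Sigma$. For each $b\in\sO_K$, the map $g\mapsto\sigma'(g)+p^mb(\partial\bar g)^q$ is another lift. By the Chinese remainder theorem we can choose $b$ so that this lift sends $x$ into $x^qR_\fp$ modulo $p^{m+1}$ for all $\fp\in\Sigma$.

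So $\sigma(x)=x^q\eta$ with $\eta\in1+pR_\fp$. The image $\xi\in pW(\kappa_\fp)$ of $x$ satisfies $\xi^q|\tau(\xi)$, which forces $\xi=0$. Hence $x$ generates $I_\fp R_\fp$.

By tameness, $L_\fP$ is contained in a Galois extension $\kappa'((\bar x^{1/e}))$ of $K_\fp$, with $\kappa'$ finite and $p\nmid e$. Its Galois group $\Delta$ acts on $S=W(\kappa')[[x^{1/e}]]$. The rule $\sigma(x^{1/e})=x^{q/e}\eta^{1/e}$, with $\eta^{1/e}\equiv1\pmod p$, extends $\sigma$ to a Frobenius lift on $S$ commuting with $\Delta$. The ring $W(\kappa')$ contains an element of $\Delta$-trace $1$. So on semilinear $W(\kappa')$-modules, taking $\Delta$-invariants is exact and yields a direct summand.

Therefore $D_\fp=(V\otimes S)^\Delta$ is projective over $\Lambda\otimes R_\fp$, and its formation commutes with reduction modulo $p^m$. Moreover $D_\fp/xD_\fp$ is filtered with projective pieces
$$\big(V\otimes x^{j/e}S/x^{(j+1)/e}S\big)^\Delta\qquad(0\leq j<e).$$
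The piece with $j=0$ is $F_\fp$, and $\sigma$ kills the others. So the $D_\fp/p^m$ are compatible local models, and Lemma \ref{glue} applies.
\end{proof}

\begin{prop}\label{wild}
Let $q=p$ be odd and $\Lambda=\mathbb Z_p[\zeta_p]$. Let $L/K$ be cyclic of degree $p$ and ramified at a prime $\fp$ of degree one. Then a faithful character $\rho:G\to\Lambda^\times$ has no model of level $\infty$, for any lifting.
\end{prop}
\begin{proof}
Put $S=\Lambda\otimes R_\fp=\Lambda[[x]]$, $\sE=\varprojlim\Lambda_m((x))$ and $\sE'=\varprojlim\Lambda\otimes L_{m,\fP}$. Let $\varpi$ be a uniformizer of $\Lambda$. Suppose a model of level $\infty$ exists. Its completion at $\fp$ is $Sv$, where $v$ is a unit of $\sE'$ on which $G$ acts by $\rho^{-1}$, and $\sigma(v)=av$ with $a\in S$. Then $b=v^p$ lies in $\sE^\times$, and $\sigma(b)=a^pb$.

We claim that $b\in S$. Otherwise $b\in S+\varpi^jb'$ for some $j\geq0$ and some $b'\in\sE$ which has a pole modulo $\varpi$. As $\sE/S$ is torsion free, $\sigma(b')-a^pb'\in S$. This is impossible, since modulo $\varpi$ the term $\sigma(b')$ has a pole of higher order than $a^pb'$.

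The series $h=\sigma(x)\equiv x^p\pmod p$ defines a self-map of degree $p$ of the open unit disc over $\overline{\mathbb Q}_p$. The series $h'/p$ is integral, and its coefficient of $x^{p-1}$ is a unit. So the local degrees $e_w$ of $h$ satisfy $\sum_w(e_w-1)\leq p-1$.

Let $Z$ be the finite set of zeros of $b$ whose order is prime to $p$. From $b\circ h=a^pb$ we get
$$Z=\{w\in h^{-1}(Z):e_w<p\}.$$
If some $w\in h^{-1}(Z)$ has $e_w=p$, then it is the only critical point. This gives $|Z|=p(|Z|-1)$, which is impossible for odd $p$. So $Z=h^{-1}(Z)$, and each point of $Z$ has at least two preimages. Hence $Z$ is empty.

By Weierstrass preparation, $b$ is a unit of $S$ times a $p$-th power. So the normalization of $S$ in $\Frac(S)(v)$ is \'etale away from $\varpi$. It is \'etale at the prime $(\varpi)$ because $\sE'/\sE$ is. By purity of the branch locus it is \'etale over the regular ring $S$. Reducing modulo $\varpi$, we find that $L/K$ is unramified at $\fp$, a contradiction.
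\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{artin}}

\begin{proof}[Proof of Theorem \ref{main}]
(1) The Euler factor of $L(M)$ at $\fp$ is $\det(\Phi,M_\fp)^{-1}$. By Theorem \ref{trace}, almost all these factors are trivial modulo $(p^m,u^N)$, so the product converges. The assertions on $H(M)$, $U(y)$ and $\Vol(M)$ are Proposition \ref{lattice}. By that proposition, Theorem \ref{trace} and Proposition \ref{voldet}, formula (\ref{cnf}) holds modulo $(p^m,u^N)$ for all $m$ and $N$. So it holds by Lemma \ref{basic} (1).

On $M_\Omega/p$ we have $\phi=\phi_0$, and so $\exp=1$. Hence $\Vol(M_\Omega/p)=1$ and $H(M_\Omega)/p=H(M_\Omega/p)=0$. Nakayama's lemma gives $H(M_\Omega)=0$.

(2) It suffices to show, for every $t$-module $M$, that $U(M)$ is a lattice and that
$$\Vol(M)=[\Lie(M):U(M)]\cdot|H(M)|.$$
Write $U=U(M)$ and $H=H(M)$. The ring $B$ is a regular noetherian domain of dimension at most two, and $B_\infty$ is flat over it. A presentation gives an exact sequence
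$$0\to U\to U(y)\to X\to H\to0.$$
So $U$ is a second syzygy, and hence is finitely generated projective. Some monic polynomial in $t$ kills $H$, and it is a unit of $B_\infty$. Tensoring the sequence with $B_\infty$ therefore shows that $U$ is a lattice in $M_\infty$. Thus
$$\Vol(M)=[\Lie(M):U]\cdot[U\oplus X:U(y)].$$

Over $\Frac(B)$ the sequence identifies $\det U(y)$ with $h\cdot\det U\otimes_B\det X$ for some $h\in\Frac(B)^\times$, and $h$ represents $[U\oplus X:U(y)]$. At each prime of height one of $B$, the valuation of $h$ is the length of the localization of $H$. Let $H'$ be the quotient of $H$ by its $\Lambda$-torsion. This torsion is zero if $\Lambda$ is a field. Otherwise it is finite, so it is supported in codimension two. The resolution
$$0\to B\otimes_\Lambda H'\xrightarrow{t\otimes1-1\otimes t}B\otimes_\Lambda H'\to H'\to0$$
now shows that $|H|$ and $h$ have the same valuations. As $B$ is normal, they differ by a unit of $B$.
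\end{proof}

\begin{proof}[Proof of Theorem \ref{artin}]
The models exist by Lemmas \ref{finitelevel} and \ref{tame}. Let $D$ be any model of level $m$. By (\ref{perfection}), the matrices $\tau^j(A_s)$ have entries in $R$ modulo $p^m$ for large $j$. Then $M=E^{(j)}(D)$ satisfies Definition \ref{tmod} with $a=q^j$.

The Euler factor of $M$ at $\fp$ is the product of the factors of the graded pieces in $(*)$. A piece killed by $\sigma$ has $\phi=\phi_0$, and contributes $1$. On $F_\fp^n$ the automorphism $\tau^j$ conjugates $A_s\tau^s$ into $\tau^j(A_s)\tau^s$. So $L(M)$ and $L(E,\rho)$ have the same Euler factors modulo $p^m$, and (1) follows from Theorem \ref{main}. In (2) we may take $j=0$ at every level, which gives $L(E,\rho)=L(E(D))$.
\end{proof}

\begin{rem}\label{recover}
(1) Let $\Lambda$ be a finite field and $E$ an abelian $t$-module over $\sO_K$. Put
$$D=(V\otimes\sO_L)^G={\rm Hom}_{k[G]}(V^*,\sO_L).$$
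The completion of $\sO_L$ at $\fP$ splits $G_\fP$-equivariantly as $\kappa_\fP\oplus\fP$, and the $q$-th power map sends $\fP^j$ into $\fP^{j+1}$ for $j\geq1$. So the $\fP$-adic filtration gives filtrations as in $(*)$ on both $D/\fp D$ and $(V\otimes\sO_L/\fp\sO_L)^G$. Thus $D$ is a model of level one, and $L(E,\rho)$ is the $L$-value which \cite{F2} attaches to $V^*$. Formula (\ref{cnf2}) for $E(D)$ is then \cite[Theorem 1.11]{F2}. If $G$ is abelian of order prime to $p$, then $k[G]$ is a product of fields, and (\ref{cnf2}) for the corresponding factors of $\sO_L^n$ is \cite[Theorem 1.13 (1)]{F2}.

(2) Let $L/K$ be as in Theorem \ref{artin} (2). The regular representation, with $\Lambda=W[G]$, gives an equivariant value $L(E,G)\in\sW(W[G])$. Here $V\mapsto F_\fp$ is an exact functor. So the homomorphism induced by $V\otimes_{W[G]}-$, where $vg=\rho(g)^{-1}v$, carries $L(E,G)$ to $L(E,\rho)$ factor by factor. This is the analogue of \cite[Theorem 1.13 (2)]{F2}.
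\end{rem}

\section{Special values of Artin $L$-functions in characteristic zero}

In this section $\Lambda$ is a discrete valuation ring. For a prime $\fp$, put $d=[\kappa_\fp:k]$, and let $g_\fp$ be the action of $\Frob_\fP^{-1}$ on $V_\fp$. For a square matrix $\sB$ of size $h$ over $R[[u]]$, let $\sB_\fp$ be the image of $\sB\,\sigma(\sB)\cdots\sigma^{d-1}(\sB)$ over $W(\kappa_\fp)[[u]]$. Then, for a variable $Z$,
\begin{equation}\label{norm}
\det\big(1-Z\sB\tau,\,F_\fp^h[[u]][Z]\big)=\det(1-Z^d\,\sB_\fp\otimes g_\fp),
\end{equation}
where the determinants are the ordinary ones. Indeed, after extending scalars from $W$ to $W(\kappa_\fP)$, the module splits into $d$ summands which $\sB\tau$ permutes cyclically, and $\tau^d$ acts on $F_\fp$ as $g_\fp\otimes1$.

Let $E(t)=\sum_s\bar A_s\tau^s$ be an abelian $t$-module over $\sO_K$. Let $\mathbb C_\infty$ be a completed algebraic closure of $k((u))$. Define $\alpha_{\fp,i}\in\mathbb C_\infty$ by
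$$\frac{\det\big(t-\sum_sZ^s\bar A_s\tau^s,\,\kappa_\fp^n[t,Z]\big)}{\det\big(t-\bar A_0,\,\kappa_\fp^n[t]\big)}=\prod_i(1-\alpha_{\fp,i}Z^d).$$
The determinants are taken over $k[t,Z]$ and $k[t]$. The proof below shows that the left side is a polynomial in $Z^d$.

\begin{defn}
The \emph{Teichm\"uller lift} of the $L$-value of $E$ twisted by $\rho$ is
$$\mathbb L(E,\rho)=\prod_\fp\prod_i\det\big(1-[\alpha_{\fp,i}]g_\fp\big)^{-1}\in\Lambda\otimes W(\mathbb C_\infty).$$
Here $W(\mathbb C_\infty)$ has the topology of coordinatewise convergence.
\end{defn}

For the $n$-th tensor power of the Carlitz module, the only nonzero $\alpha_{\fp,i}$ is $(N\fp)^{-n}$, where $N\fp\in k[t]$ is the monic norm of $\fp$. In that case we obtain the values at $n$ of the lifted Goss zeta function and Artin $L$-series of \cite[Section 5]{CKZ}.

Let $\lambda_j:\Lambda[[u]]\to\Lambda\otimes W(\mathbb C_\infty)$ be the continuous $\Lambda$-algebra map with $u\mapsto[u^{1/q^j}]$. Together with Theorem \ref{artin}, the next result expresses $\mathbb L(E,\rho)$, modulo any power of $p$, by finitely many volumes. The use of Newton's identity in the proof is borrowed from Wan \cite{Wa}.

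\begin{thm}
For every lifting and every $j\geq0$, there are finitely many Witt $t$-modules $E_1,E_2,\ldots$ with matrices over $R$, independent of $\rho$, such that
$$\mathbb L(E,\rho)\equiv\lambda_j\Big(\prod_bL(E_b,\rho)^{(-1)^{b-1}b}\Big)\pmod{pq^j}.$$
In particular $\mathbb L(E,\rho)$ converges.
\end{thm}
\begin{proof}
Put $N=q^j$, and assume $r\geq1$. Lift the $\bar A_s$ to matrices $A_s$ over $R$, and put $\delta=\det(t-A_0)\in R[t]$. Let $\sA$ be the $nr\times nr$ matrix over $R[[u]]$ with first block row $\big((t-A_0)^{-1}A_s\big)_{1\leq s\leq r}$, identity blocks just below the diagonal, and zeros elsewhere. Block elimination on $F_\fp^{nr}$ gives
$$\det(1-Z\sA\tau)=\det\Big(1-\sum_{s\geq1}Z^s(t-A_0)^{-1}A_s\tau^s\Big).$$
By (\ref{norm}) for the trivial representation, $\det(1-Z\sA_\fp)$ therefore has coefficients in $W[[u]]$ and reduces to $\prod_i(1-\alpha_{\fp,i}Z)$. So
$$\lambda_j\det(1-Z\sA_\fp)\equiv\prod_i\big(1-[\alpha_{\fp,i}^{1/N}]Z\big)\pmod p.$$
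Raising the inverse roots of a polynomial to the $p$-th power replaces each coefficient by its $p$-th power plus $p$ times an integral polynomial in the coefficients. This turns a congruence modulo $p^l$ into one modulo $p^{l+1}$. Hence
\begin{equation}\label{adams}
\lambda_j\det(1-Z\sA_\fp^N)\equiv\prod_i\big(1-[\alpha_{\fp,i}]Z\big)\pmod{pN}.
\end{equation}

For $1\leq b\leq\min(N,nr)$, put $\sB_b={\rm Sym}^{N-b}\sA\otimes\wedge^b\sA$. Newton's identity $p_N=\sum_b(-1)^{b-1}b\,h_{N-b}e_b$, between power sums and complete and elementary symmetric functions, gives
\begin{equation}\label{newton}
\det(1-\sA_\fp^N\otimes g_\fp)=\prod_b\det\big(1-(\sB_b)_\fp\otimes g_\fp\big)^{(-1)^{b-1}b}.
\end{equation}
The matrix $\delta^N\sB_b$ has entries in $R[t]$, and $\sB_b$ is congruent modulo $u$ to a nilpotent integer matrix $J_b$. So
$$\Pi_b=\delta^N(1-\sB_b\tau)(1-J_b\tau)^{-1}=\delta^N-\delta^N(\sB_b-J_b)\tau(1-J_b\tau)^{-1}$$
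is a monic polynomial in $t$. Its coefficients are polynomials in $\tau$ with matrix coefficients over $R$, and its part of degree zero in $\tau$ is $\delta^N$. Since $\delta\equiv(t-z)^n\pmod p$, the block companion matrix of $\Pi_b$ defines a Witt $t$-module $E_b$. By (\ref{norm}), the Euler factor of $L(E_b,\rho)$ at $\fp$ is
$$\frac{\det(\delta^N)}{\det(\Pi_b)}=\det\big(1-(\sB_b)_\fp\otimes g_\fp\big)^{-1}.$$
Substitute $g_\fp$ for $Z$ in (\ref{adams}), take determinants, and use (\ref{newton}). This proves the congruence for each Euler factor. The products $L(E_b,\rho)$ converge by Theorem \ref{artin}, and $j$ is arbitrary, so the theorem follows.
\end{proof}

\begin{prop}\label{carlitz}
Let $K=k(t)$ and $\Lambda=W$. Let $R$ be the $p$-adic completion of $W[\theta]$, with $\theta$ lifting $z$ and $\sigma(\theta)=\theta^q$. Let $M=R$ with $\phi=\theta+\sigma$. Then $H(M)=0$, and (\ref{cnf2}) is the identity (\ref{example}). In particular $\Vol(M_\Omega)\equiv1-qu\pmod{u^2}$, so the formula $L(M)=\Vol(M)$ fails modulo $pq$.
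\end{prop}
\begin{proof}
By (\ref{norm}), the Euler factor at a monic irreducible polynomial $a$ is $(1-1/\tilde a)^{-1}$. So $L(M)$ is the left side of (\ref{example}).

Put $\omega=1$ for $M$ and $\omega=d\theta$ for $M_\Omega$. Take $P=W\omega$, and note that $t$ acts on the Lie module as $\theta$. As in characteristic $p$, the formal series
$$\sum_{i\geq0}\Big(\prod_{j=0}^{i-1}(\theta^{q^i}-\theta^{q^j})\Big)^{-1}\sigma^i\qquad\text{and}\qquad\log=\sum_{i\geq0}\ell_i(\theta)^{-1}\sigma^i$$
are inverse to each other and intertwine $\theta$ with $\theta+\sigma$. The first is $\exp$, by Lemma \ref{exp}. Since $\sigma^i(d\theta)=q^i\theta^{q^i-1}d\theta$, both series converge on $P_0$ in both cases, and $(\exp-1)P_i\subset P_{i+1}$ for all $i\geq0$.

So $\exp$ maps $P_1$ bijectively onto itself, and the proof of Proposition \ref{lattice} works with $i=1$ and $X=0$. The class module is zero. By (\ref{units}), the module of units is generated by its unique element in $\omega+P_1$, which is $\log\omega$. The two indices $(\log\omega)/\omega$ are the numerator and the denominator of (\ref{example}).
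\end{proof}

\begin{rem}
The left side of (\ref{example}) is a dynamical zeta value of the map $\theta\mapsto\theta^q$ with weight $1/(t-\theta)$. In this special case the identity is close to the explicit formulas of Levin, Sodin and Yuditskii \cite{LSY} for Ruelle operators with rational weights.
\end{rem}

\end{document}
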